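# Limit laws for the second-largest component of supercritical random geometric graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider the random geometric graph on a stationary Poisson process in the cube $[0,s]^d$, for any $d\ge2$ and any supercritical intensity. Its second-largest component is known to have order $(\log s)^{d/(d-1)}$. We prove that the size of this component has Gumbel fluctuations of order $(\log s)^{1/(d-1)}$, and that the locations and rescaled sizes of the non-giant components converge to a Poisson process. The main step is a ratio limit theorem, on the scale $n^{1/d}$, for the probability that the cluster of the origin is finite and has at least $n$ points. It establishes for continuum percolation the property that van der Hofstad and Redig had to assume in their study of maximal supercritical clusters.

## 1 Introduction and main results

### 1.1 Introductory notes

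Above its critical intensity, a random geometric graph in a large cube consists of one giant component and many small ones. Large deviations of the giant were studied by Penrose and Pisztora [17]. The second-largest component has order $(\log s)^{d/(d-1)}$, see [16, Theorem 10.18]. In the plane this order was extended to percolated graphs in [14], and recent results on the largest component for general connection functions can be found in [12]. These works leave open how the second-largest component fluctuates.

The question is governed by the probability $p(n)$ that the cluster of the origin is finite and has at least $n$ vertices. For Bernoulli percolation, $-\log p(n)$ has order $n^{(d-1)/d}$ [11], and the Wulff construction of Alexander, Chayes and Chayes [1] and Cerf [5, 6] gives $-\log p(n)\sim\gamma n^{(d-1)/d}$ with a constant $\gamma>0$. This does not suffice for a limit law. Van der Hofstad and Redig [9] obtained Gumbel fluctuations for the largest finite cluster under the hypothesis
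$$
\lim_{n\to\infty}\frac{p(n+xn^{1/d})}{p(n)}=\exp\Big(-\frac{d-1}{d}\,\gamma x\Big),\qquad x\in\mathbb R. \tag{1.1}
$$
Without it, their result involves unspecified non-linear normalisations and does not identify the order of the fluctuations. The pattern theorems of van der Hofstad and Kager [8] show that ratios of consecutive probabilities tend to one, but do not give (1.1). The difficulty is that (1.1) concerns increments of $\log p$ of order one, whereas the Wulff construction has an error $o(n^{(d-1)/d})$.

In this paper we prove (1.1) for continuum percolation, in every dimension and throughout the supercritical phase, and we deduce the limit law of the second-largest component.

Relation (1.1) is an analogue of the Gibbs–Thomson formula for a liquid droplet, which Biskup, Chayes and Kotecký [3] proved for the planar Ising lattice gas. Our argument is a rigorous counterpart of the virial derivation of the Laplace pressure in physics [19]. Enlarging the connection radius and lowering the intensity accordingly does not change the law of the graph. Differentiating this invariance gives an identity between a bulk term and a surface term. The bulk term is the logarithmic derivative we are looking for. We identify the surface term by a change of measure confined to the surface of the cluster, and for this step the exponential rate suffices. The rate itself is obtained by adapting the methods of [4, 5, 6, 18] to the continuum.

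### 1.2 Random geometric graphs

Fix $d\ge2$ and put $\alpha:=(d-1)/d$. We write $\operatorname{vol}$ for Lebesgue measure, $|\cdot|$ for cardinality, $B(x,r)$ for a closed Euclidean ball, $\kappa_d:=\operatorname{vol}(B(0,1))$, and $du$ for surface measure on the unit sphere $\mathbb S^{d-1}$. Diameters refer to the maximum norm.

For a locally finite set $\omega\subset\mathbb R^d$, the graph $G(\omega)$ joins any two points of $\omega$ at Euclidean distance at most $1$. Its components are also called clusters. Let $\eta$ be a stationary Poisson process of intensity $\lambda$, let $\eta^0:=\eta\cup\{0\}$, and let $C$ be the cluster of the origin in $G(\eta^0)$. For real $n$ put
$$
N:=|C|,\qquad \theta:=\mathbb P(N=\infty),\qquad p(n):=\mathbb P(n\le N<\infty).
$$
We always assume that $\lambda$ exceeds the critical intensity $\lambda_c$, so that $\theta>0$.

For $0<h<1/4$ let $R(s,h):=[-s/2,s/2]^{d-1}\times[-hs,hs]$. A *crossing* is a path in $G(\eta\cap R(s,h))$ from $\{x_d\le-hs+1\}$ to $\{x_d\ge hs-1\}$. Let $\pi(s,h)$ be the probability that there is none, and define
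$$
\tau(h):=\liminf_{s\to\infty}\frac{-\log\pi(s,h)}{s^{d-1}},\qquad \tau:=\lim_{h\downarrow0}\tau(h),\qquad \gamma:=\frac{d\kappa_d^{1/d}\,\tau}{(\lambda\theta)^{\alpha}}.
$$
A crossing of a box contains a crossing of every thinner box, so $\tau(h)$ increases as $h\downarrow0$. Emptying a slab of thickness $1$ shows that the *surface tension* $\tau$ is at most $\lambda$.

### 1.3 Main results

Our first result concerns the tail of the cluster size.

**Theorem 1.1.** *Let $d\ge2$ and $\lambda>\lambda_c$. Then $\gamma>0$, we have $-\log p(n)\sim\gamma n^{\alpha}$ as $n\to\infty$, and (1.1) holds for every $x\in\mathbb R$.*

Let $N_1(s)\ge N_2(s)\ge\ldots$ be the component sizes of $G(\eta\cap[0,s]^d)$, and put
$$
a_s:=\min\{n\in\mathbb N:\lambda s^dp(n)\le n\},\qquad b_s:=\frac{a_s}{(d-1)\log s}.
$$
Writing $x_F$ for the lexicographically smallest vertex of a component $F$, we consider the point process
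$$
\xi_s:=\sum_F\delta_{(x_F/s,\;(|F|-a_s)/b_s)},
$$
where the sum runs over all components of $G(\eta\cap[0,s]^d)$ except a largest one.

**Theorem 1.2.** *Let $d\ge2$ and $\lambda>\lambda_c$. As $s\to\infty$, we have $a_s\sim(d\gamma^{-1}\log s)^{d/(d-1)}$, and $\xi_s$ converges in distribution to a Poisson process on $[0,1]^d\times\mathbb R$ with intensity measure $dx\,e^{-y}dy$. Moreover,*
$$
\lim_{s\to\infty}\mathbb P\big(N_2(s)\le a_s+yb_s\big)=\exp(-e^{-y}),\qquad y\in\mathbb R.
$$

One consequence contains no unknown constants: $(d-1)(\log s)\,(N_2(s)/N_3(s)-1)$ converges to a standard exponential random variable. The centring $a_s$ is a quantile, which we evaluate to first order only. Our proof uses continuous dilations, so it does not settle (1.1) on the lattice.

Section 2 introduces a block construction and determines the exponential rates. Section 3, the core of the paper, proves a smoothed form of (1.1). Theorems 1.1 and 1.2 are deduced in Section 4. Throughout, $c$ denotes positive constants that may change from line to line. The Mecke formula and the Harris–FKG inequality are used as stated in [13].

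## 2 Blocks and surface order large deviations

### 2.1 Blocks

We rely on the following result of Penrose and Pisztora [17], see also [16, Proposition 10.13].

**(PP)** *With probability tending to one as $s\to\infty$, the graph $G(\eta\cap[0,s]^d)$ has a component of diameter at least $s-2$, and all its other components have diameter at most $\log^2s$.*

To cover boundary effects, we work with configurations in $\Omega_j:=[0,\infty)^j\times\mathbb R^{d-j}$, where $0\le j\le d$. The *sites* are the elements of $\mathbb Z^d\cap\Omega_j$, with the distance given by the maximum norm. Sites at distance $1$ are *neighbours*, and connectedness of sets of sites refers to this relation.

For an integer $\ell\ge20$, the *block* of $z$ is $B_z:=\ell(z+[0,1)^d)$. We identify a set of sites with the union of its blocks. For a set $F$ of points, let $\widehat F$ be the set of sites whose blocks meet $F$. We call $F$ *large* if $\widehat F$ contains two sites at distance at least $2$.

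Let $B_z^+\subset\Omega_j$ be a cube of $7^d$ blocks containing all blocks within distance $3$ of $z$. The site $z$ is *good* if the graph restricted to $B_z^+$ has exactly one large component $K_z$, and $K_z$ meets $B_z$. Otherwise $z$ is *bad*. Growing a connected set from a point until it first becomes large shows the following:
$$
\text{if $z$ is good, every point of a large cluster in a block within distance $1$ of $z$ lies in $K_z$.} \tag{2.1}
$$

By (PP) and finite-range dependence, any $k$ given sites are all bad with probability at most $\varrho^k$, where $\varrho\to0$ as $\ell\to\infty$. The number of connected sets of $k$ sites containing a given site grows at most exponentially. We may therefore fix $\ell$ such that, for both $\eta$ and $\eta^0$,
$$
\mathbb P(z\text{ lies in a connected set of $k$ sites, at least half of them bad})\le ce^{-2k}. \tag{2.2}
$$

Let $\Gamma$ be a finite connected set of sites. Its *holes* are the components of its complement with respect to lattice steps of Euclidean length $1$. There are at most $2d|\Gamma|$ holes, and exactly one is infinite. The complement $[\Gamma]$ of the infinite hole is increasing in $\Gamma$, and $|[\Gamma]|\le c|\Gamma|^{1/\alpha}$ by the isoperimetric inequality.

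For a hole $H$, let $\partial H$ be the set of sites of $H$ with a neighbour in $\Gamma$. It contains every site of $H$ with a neighbour outside $H$. The set $\partial H$ is connected by Timár's form of Kesten's theorem [20, Theorem 4], which applies because unit squares generate the cycle space of $\mathbb Z^d\cap\Omega_j$.

For a finite large cluster $F$, let $\Delta(F):=\partial H$, where $H$ is the infinite hole of $\widehat F$. This set is connected, consists of bad sites by (2.1), and satisfies $[\widehat F]\subset[\Delta(F)]$. It meets the rays in the first two coordinate directions from any site of $\widehat F$, so it comes within distance $|\Delta(F)|$ of that site. Hence $\operatorname{diam}F\le c|\Delta(F)|$, and (2.2) gives
$$
\mathbb P(B_z\text{ meets a finite large cluster $F$ with }|\Delta(F)|\ge k)\le ce^{-k}. \tag{2.3}
$$

**Lemma 2.1.** *Let $\Gamma$ be finite and connected, and suppose that all its neighbours outside $\Gamma$ are good. Let $F$ be a large cluster with $\widehat F$ at distance at most $1$ from $\Gamma$, and let $U$ be the union of the holes met by $F$.*

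*(i) For each hole $H\subset U$ we have $\partial H\subset\widehat F$, and no other large cluster meets $\partial H$.*

*(ii) No cluster meets both $U$ and a hole outside $U$.*

*Proof.* Let $H$ be a hole. By (2.1), the sets $K_z$, $z\in\partial H$, lie in a single cluster $K(H)$, which is the only large cluster meeting $\partial H$. Any cluster meeting both $H$ and its complement meets $\partial H$. If $F\subset H$, then $F$ meets $\partial H$ by assumption. Thus $F=K(H)$ exactly for the holes $H\subset U$, which gives (i).

Suppose that a cluster meets holes $H\subset U$ and $H'\not\subset U$. If it is large, it equals both $K(H)$ and $K(H')$. If not, $H$ and $H'$ contain neighbouring sites, and $K(H)=K(H')$ by (2.1). In both cases $K(H')=F$, a contradiction. ∎

We also use the following consequence of Chernoff's bound, obtained by splitting the sites into finitely many classes of independent variables.

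**(V)** *Let $(X_z)_{z\in\mathbb Z^d}$ be stationary and finite-range dependent, with $\mathbb Ee^{|X_0|}<\infty$, and fix $M,\varepsilon>0$. Consider at most $\exp(ML^{d-1})$ sets $A$, each with at most $ML^d$ sites. For large $L$, with probability at least $1-e^{-cL^d}$, all of them satisfy $|\sum_{z\in A}(X_z-\mathbb EX_z)|\le\varepsilon L^d$.*

This applies simultaneously to all unions of finite holes of $\Gamma$, with or without $\Gamma$ itself, when $\Gamma$ ranges over the connected sets of $O(L^{d-1})$ sites within polynomial distance of the origin. It also applies to unions of two such sets.

A point is *$m$-heavy* if its cluster has more than $m$ points. In $G(\eta)$ these points have intensity $\lambda\theta_m$, where $\theta_m:=\mathbb P(N>m)\downarrow\theta$.

### 2.2 Exponential rates

Let $\mathrm{Cut}_j(v,M,L)$ be the event that there are

- a union $T\subset\Omega_j\cap B(0,L^{3d})$ of at most $ML^{d-1}$ closed unit lattice cubes, and
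- a union $U$ of bounded components of $\Omega_j\setminus T$ with $\lambda\theta\operatorname{vol}(U)\ge vL^d$,

such that no path in $G(\eta\cap\Omega_j)$ joins $U$ to $\Omega_j\setminus(U\cup T)$.

We begin with a geometric lemma. Perimeters are taken relative to the interior of $\Omega_j$, and we refer to [15] for sets of finite perimeter. A *half* of a cube is bounded by a central hyperplane parallel to a face.

**Lemma 2.2.** *For $v,M>0$ and $h\in(0,1)$ there are $k\in\mathbb N$ and $\rho>0$ with the following property. For every $E\subset\Omega_j$ with $v\le\operatorname{vol}(E)<\infty$ and perimeter at most $M$, there are at most $k$ disjoint closed cubes $Q_i\subset\Omega_j$, of arbitrary orientations and sides $\rho_i\in[\rho,1]$, and halves $Q_i^-$, such that*
$$
\operatorname{vol}\big((E\cap Q_i)\triangle Q_i^-\big)<\tfrac12h^2\rho_i^d,\qquad \sum_i\rho_i^{d-1}>(1-h)2^{-j/d}d\kappa_d^{1/d}v^\alpha .
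$$

*Proof.* Otherwise there are sets $E_n$ for which this fails with $k=n$ and $\rho=1/n$. By reflection, a subset of $\Omega_j$ of finite volume $w$ has perimeter at least $2^{-j/d}d\kappa_d^{1/d}w^\alpha$. So the volumes of the $E_n$ are bounded.

Order the unit lattice cubes so that the volumes $m_n^1\ge m_n^2\ge\ldots$ of their intersections with $E_n$ decrease. The Sobolev inequality in a unit cube gives $\sum_i(m_n^i)^\alpha\le c$. Hence $m_n^i\le ci^{-1/\alpha}$, which is summable.

Along a subsequence, the relative position of the $i$-th and $i'$-th cubes is either eventually constant or tends to infinity, for all $i,i'$. Group the indices accordingly, and translate one cube of each group to the origin. Along a further subsequence, the corresponding translates of $E_n$ converge locally in measure to sets $E^1,E^2,\ldots$ of finite perimeter. Each lies in a limiting domain congruent to some $\Omega_{j'}$ with $j'\le j$. By the summable bound, their total volume is at least $v$. Their perimeters therefore sum to at least $2^{-j/d}d\kappa_d^{1/d}v^\alpha$.

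By De Giorgi's structure theorem, all sufficiently small cubes centred at a point of the reduced boundary of a limit set, with a face orthogonal to the normal, satisfy the first inequality. Moreover, the perimeter inside such a cube is asymptotic to the area of a face. Vitali's covering theorem now gives finitely many disjoint cubes satisfying both inequalities for the limit sets together. Their translates work for $E_n$ when $n$ is large, a contradiction. ∎

**Proposition 2.3.** *For fixed $v,M>0$, as $L\to\infty$,*
$$
\mathbb P(\mathrm{Cut}_j(v,M,L))\le\exp\big(-(2^{-j/d}\gamma v^\alpha-o(1))L^{d-1}\big).
$$

*Proof.* Fix a small $h$, apply Lemma 2.2 to $U/L$, and scale back. After shrinking their sides by $O(1)$, we may assume that the cubes have even integer sides and belong to a deterministic family of size polynomial in $L$. Each such cube $Q$, of side $s$, satisfies $\operatorname{vol}((U\cap Q)\triangle Q^-)\le h^2s^d$.

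Use coordinates in which $Q=[-s/2,s/2]^d$ and $Q^-$ is its lower half, and divide $Q$ into unit cubes. Call one of them *wrong* if it lies in the upper half and meets $U\cup T$, or lies in the lower half and is not contained in $U$. At most $h^2s^d+O(L^{d-1})\le2h^2s^d$ are wrong. So each of the height ranges $[0,hs-1]$ and $[-hs+1,0]$ contains a horizontal layer with at most $4hs^{d-1}$ wrong cubes.

Every crossing of $R(s,h)$ visits both layers. If it avoided their wrong cubes, it would join $U$ to the complement of $U\cup T$. Thus there is a set $A$ of at most $8hs^{d-1}$ unit cubes, lying in two layers, such that $\eta\setminus A$ has no crossing.

This last event depends only on $\eta\cap Q$. For fixed $A$ its probability is at most $e^{\lambda\operatorname{vol}(A)}\pi(s,h)$. Summing over $A$ gives the bound
$$
\exp\big(-(\tau(h)-ch\log(1/h)-o(1))s^{d-1}\big).
$$
Multiply over the disjoint cubes, sum over their polynomially many choices, and let $h\downarrow0$. ∎

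**Proposition 2.4.** *(i) The probability that $G(\eta\cap\Omega_j)$ has one or two finite clusters which meet $B(0,L^{2d})$ and contain at least $L^d$ points in total is at most $\exp(-(2^{-j/d}\gamma-o(1))L^{d-1})$.*

*(ii) We have $\gamma>0$ and $-\log p(n)\sim\gamma n^\alpha$.*

*Proof.* **Upper bounds.** For a finite large cluster $F$, let $\Gamma(F)$ be the maximal connected set of bad sites containing $\Delta(F)$, and let $U(F)$ be the union of its holes met by $F$. These holes are finite. If $F$ is not large, put $\Gamma(F):=\widehat F$ and $U(F):=\varnothing$. By (2.2), outside an event of probability $O(e^{-(\gamma+1)L^{d-1}})$, we have $|\Gamma(F)|\le(\gamma+1)L^{d-1}$ for all finite clusters meeting $B(0,L^{2d})$.

Let $\Gamma$ and $U$ be the unions of these sets for the clusters in (i). By (V), outside an event of probability $e^{-cL^d}$,
$$
L^d\le2m+\lambda\theta_m\operatorname{vol}(U\cup\Gamma)+\varepsilon L^d.
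$$
Since $\operatorname{vol}(U)=O(L^d)$, we get $\lambda\theta\operatorname{vol}(U\setminus\Gamma)\ge(1-2\varepsilon)L^d$ for large $m$ and $L$. By Lemma 2.1, the event $\mathrm{Cut}_j(1-2\varepsilon,M,L)$ occurs for a constant $M$, with $T$ the closure of $\Gamma$. This proves (i).

The same volume bound forces $|\Gamma|\ge cL^{d-1}$. By (2.2), the probability in (i) is therefore also at most $e^{-cL^{d-1}}$, whatever the value of $\gamma$.

By the Mecke formula, $\lambda p(n)$ is the expected number of points of $\eta\cap[0,1]^d$ in finite clusters with at least $n$ points. Hölder's inequality, with exponent arbitrarily close to one, transfers both exponential upper bounds to $p(L^d)$. It remains to show that $p(L^d)\ge\exp(-(\gamma+o(1))L^{d-1})$, which then also implies $\gamma>0$.

**Lower bound.** Choose convex polytopes $P_1\subset P_2\subset P$, each in the interior of the next and with $0$ in the interior of $P_1$, such that $\lambda\theta\operatorname{vol}(P_1)>1$ and $\tau\operatorname{area}(\partial P)\le\gamma+\varepsilon$. Fix $h$, and then $s\ge2/h$ with $\pi(s,h)\ge\exp(-(\tau+h)s^{d-1})$.

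Tile the hyperplane of each facet of $LP$ by $(d-1)$-cubes of side $s$. On each tile contained in the facet, centre a copy of $R(s,h)$. We require that

- none of these boxes has a crossing,
- there are no points within distance $1$ of their lateral faces,
- there are no points within distance $c_Ps$ of the $(d-2)$-faces of $LP$, where $c_P$ is a large constant.

A path traversing the $hs$-neighbourhood of $\partial(LP)$ and avoiding the empty regions would cross one of the boxes. So the requirements force $N<\infty$. They are decreasing events, and by the Harris–FKG inequality they hold with probability at least
$$
\exp\big(-(\tau+ch)\operatorname{area}(\partial P)L^{d-1}-O(L^{d-2})\big).
$$

For large $L$, they are independent of $\eta\cap LP_2$. By the ergodic theorem, with probability tending to one, at least $L^d$ points in $LP_1$ belong to infinite clusters of $G(\eta)$. Apply (PP) and (2.1) to blocks whose side is a small multiple of $L$. Only boundedly many blocks are involved, so with probability tending to one all these points are connected within $LP_2$. Hence the origin is connected within $LP_2$ to at least $L^d$ points with probability at least $\theta-o(1)$. Letting $h,\varepsilon\downarrow0$ finishes the proof. ∎

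## 3 The logarithmic derivative of the tail

### 3.1 Results

From now on the blocks refer to $\Omega_0=\mathbb R^d$ and the configuration $\eta^0$. Let $L\to\infty$, and let $n=n(L)$ be real with $n/L^d\to1$. Put $\sigma:=\gamma+1$ and
$$
\varphi(u):=\begin{cases}(1-u)e^u,&u\le0,\\1,&u>0,\end{cases}\qquad \psi(k):=\varphi\Big(\frac{\sigma(k-n)}L\Big),
$$
with the convention $\psi(\infty)=\psi'(\infty)=0$. On $\mathbb R$, the derivative $\psi'$ is Lipschitz, and
$$
0\le\psi'\le(\sigma/L)\psi,\qquad |\psi''|\le(\sigma/L)^2\psi\quad\text{almost everywhere}. \tag{3.1}
$$

**Theorem 3.1.** *We have $L\,\mathbb E\psi'(N)/\mathbb E\psi(N)\to\alpha\gamma$.*

For a graph containing the vertex $0$, let $\Psi$ be $\psi$ evaluated at the size of the cluster of $0$. Without an argument, $\Psi$ means $\psi(N)$. Put $Z:=\mathbb E\Psi$, let $\mu$ be the probability measure $Z^{-1}\Psi\,d\mathbb P$, and write $\langle\cdot\rangle$ for expectation under $\mu$.

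For $y\in[0,1]$ we have
$$
\sigma(1-y)+\gamma y^\alpha\ge\gamma+(1-y). \tag{3.2}
$$
Splitting the range of $N/L^d$ into short intervals and using Proposition 2.4, we obtain for every $\varepsilon>0$
$$
\log Z=-(\gamma+o(1))L^{d-1},\qquad \mu\big(N\le(1-\varepsilon)L^d\big)=O(e^{-cL^{d-1}}). \tag{3.3}
$$
We call a quantity *negligible* if it is $O(e^{-cL^{d-1}}Z)$ for some $c>0$.

### 3.2 Preparatory estimates

We first locate the surface of $C$. Let $\Sigma$ consist of the sites within distance $1$ of $\{ie_1:0\le i\le\lceil\sigma L^{d-1}\rceil\}$. Define

- $\Gamma$ as the component of $0$ in the union of $\Sigma$ and the bad sites,
- $S$ as the union of the blocks within distance $6$ of $\Gamma$,
- $U$ as the union of the holes of $\Gamma$ met by $C$, and $V:=\lambda\theta\operatorname{vol}(U)/L^d$.

If $C$ is not large, then $U=\varnothing$. Together with Lemma 2.1, this shows that $U$ is the smallest union of holes with the property that
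$$
\text{no path joins $U\cup\{0\}$ to one of the remaining holes.} \tag{3.4}
$$
A shortest such path stays in blocks within distance $1$ of $\Gamma$, so the graph in these blocks determines $U$. If $U$ is finite, then $N<\infty$, and $U\subset[\widehat C]$ by Lemma 2.1(i). With $M:=3^{d+1}\sigma$, put
$$
\mathcal G:=\{U\text{ is finite and }|\Gamma|\le ML^{d-1}\}.
$$

**Lemma 3.2.** *(i) The indicator $I(x):=\mathbf 1\{x\in S\}$ does not depend on the configuration in $x+[-2\ell,2\ell]^d$. If $I(x)=0$, changes in this cube affect neither $\Gamma$ nor $U$.*

*(ii) We have $\langle|\Gamma|\rangle\le cL^{d-1}$ and $\langle\operatorname{vol}[\widehat C]\rangle\le cL^d$. The second moments of $|\Gamma|$ and $|\eta\cap S|$ under $\mu$ grow at most polynomially in $L$.*

*(iii) The quantity $\mathbb E[\operatorname{vol}[\widehat C];\,N<\infty,\,\mathcal G^c]$ is negligible.*

*(iv) For every $\varepsilon>0$, we have $\mu(\mathcal G,\,|V-1|\le\varepsilon)=1-O(e^{-cL^{d-1}})$.*

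*Proof.* (i) Let $x\in B_z$. Changes in the cube only affect the status of sites within distance $5$ of $z$. Whether $\Gamma$ comes within distance $6$ of $z$ is decided by chains from $\Sigma$ stopped on first reaching that distance, and these do not use such a status. If $I(x)=0$, then $\Gamma$ and all its neighbours have distance at least $6$ from $z$.

(ii) Since $|\Sigma|\le ML^{d-1}/2$, estimate (2.2) gives $\mathbb P(|\Gamma|\ge k)\le ce^{-2k}$ for $k\ge ML^{d-1}$. As $S\subset B(0,c|\Gamma|)$, we also get $\mathbb P(|\eta\cap S|\ge k^{d+1})\le ce^{-k}$ for these $k$. For finite large $C$ we have $\operatorname{vol}[\widehat C]\le c|\Delta(C)|^{1/\alpha}$, and (2.3) applies. The claims follow from $\mu\le Z^{-1}\mathbb P$ and (3.3).

(iii) Suppose that $N<\infty$ and $U$ is infinite. Then $C$ is large. Moreover, $\Delta(C)$ misses $\Sigma$, since otherwise $\Delta(C)\subset\Gamma$ and $\widehat C\subset[\Gamma]$. As $\Delta(C)$ meets both halves of the first coordinate axis, $|\Delta(C)|\ge\sigma L^{d-1}$. Now use (2.3) and $\sigma>\gamma$. If $U$ is finite, use $[\widehat C]\subset[\Gamma]$ and the tail of $|\Gamma|$.

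(iv) By (3.4) and Proposition 2.3,
$$
\mathbb P(\mathcal G,\,V\ge v)\le\exp\big(-(\gamma v^\alpha-o(1))L^{d-1}\big),
$$
which handles $V>1+\varepsilon$. By (V), for each $\varepsilon>0$ there is $m_\varepsilon$ such that on $\mathcal G$, outside an event of probability $e^{-cL^d}$,
$$
U\cup\Gamma\text{ contains at most }(V+\varepsilon)L^d\text{ points that are $m_\varepsilon$-heavy.} \tag{3.5}
$$
Then $N\le(V+\varepsilon)L^d$ for large $L$, and the lower bound on $V$ follows from (3.3). ∎

The next lemma says that, locally, $\mu$ cannot give much weight to configurations that are unlikely under $\mathbb P$.

**Lemma 3.3.** *Let $L\ge\sigma$, $x\in\mathbb R^d$ and $A_k:=x+[-k,k]^d$. There is a random configuration $\eta_x$, independent of $\eta\cap A_4$ and equal to $\eta$ outside $A_7$, whose law is at most $c$ times that of $\eta$, with the following property. If $\omega\subset A_4$ is finite and $G'$ arises from $G((\eta\setminus A_4)\cup\omega\cup\{0\})$ by changing edges inside $A_4$, then*
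$$
\Psi(G')\le e^{|\omega|}\,\Psi(G(\eta_x\cup\{0\})).
$$

*Proof.* Put $\zeta:=(\eta\setminus A_4)\cup\{0\}$. From $\eta\setminus A_4$, delete the points in $A_7$ that belong to infinite clusters of $G(\zeta)$. Divide $A_6$ into a fixed number of congruent cubes of Euclidean diameter at most $1/2$, and add an independent uniform point to each cube that is now empty. Call the result $\eta_x$.

Summing over all possible deleted subsets of $\eta\cap A_7$ and using the Mecke formula shows that the deletions increase the law by a factor of at most $e^{\lambda\operatorname{vol}(A_7)}$. Filling a cube of volume $w$ when it is empty increases it by a factor of at most $1+1/(\lambda w)$.

If the cluster $C'$ of $0$ in $G(\zeta)$ is infinite, then $\Psi(G')=0$. Otherwise the cluster $C''$ of $0$ in $G(\eta_x\cup\{0\})$ is finite and contains $C'$, because the added points touch only finite clusters of $G(\zeta)$. If $C'$ misses $A_5$, it is the cluster of $0$ in $G'$. If $C'$ meets $A_5$, then $C''$ contains every finite cluster of $G(\zeta)$ meeting $A_5$, since all points in $A_6$ are connected. In both cases the cluster of $0$ in $G'$ is infinite or has at most $|C''|+|\omega|$ points. The claim follows from (3.1). ∎

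Put $J(x,y):=\max\{I(x),I(y)\}$ for $\|x-y\|\le2$. By Lemma 3.2(i), $I(x)$ and $J(x,y)$ take the same values for $\eta$ and $\eta_x$. In particular, the Mecke formula and Lemma 3.3 give
$$
\langle|\eta\cap S|\rangle\le c\langle\operatorname{vol}(S)\rangle\le cL^{d-1}. \tag{3.6}
$$

Let $G^+_{x,y}$ and $G^-_{x,y}$ be the graph $G(\eta^0\cup\{x,y\})$ with the edge $xy$ declared present and absent, respectively. For a functional $f$ of graphs, put
$$
\nabla_xf:=f(G(\eta^0\cup\{x\}))-f(G(\eta^0)),\qquad \nabla_{x,y}f:=f(G^+_{x,y})-f(G^-_{x,y}),
$$
$$
\mathcal L_xf:=-d\lambda\nabla_xf+\frac{\lambda^2}2\int_{\mathbb S^{d-1}}\nabla_{x,x+u}f\,du .
$$

**Lemma 3.4.** *We have $\big|\int_{\mathbb R^d}\mathbb E[\mathcal L_x\Psi]\,dx\big|\le cZ$.*

*Proof.* The functional $\Psi_k:=\Psi\mathbf 1\{N\le k\}$ is bounded and local. By scaling, its expectation is unchanged if we use intensity $\lambda e^{-dt}$ and connection radius $e^t$. For small $t>0$, realise this model by deleting each point of $\eta$ with probability $1-e^{-dt}$ and adding the edges of length in $(1,e^t]$.

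In a bounded region, two or more changes occur with probability $O(t^2)$. Evaluating the effect of a single change by the Mecke formula, dividing by $t$ and letting $t\downarrow0$, we get
$$
0=\int\mathbb E[\mathcal L_x\Psi_k]\,dx+\lambda\int_{\mathbb S^{d-1}}\mathbb E[\nabla_{0,u}\Psi_k]\,du.
$$
The last term accounts for edges at the origin. By Lemma 3.3 it is at most $cZ$ in absolute value.

Furthermore, $\mathcal L_x\Psi_k$ is uniformly bounded and vanishes unless $N<\infty$ and $x\in C+B(0,2)$. Since $\mathbb E[N;N<\infty]<\infty$, we may let $k\to\infty$. ∎

### 3.3 Proof of Theorem 3.1

Write $\int\mathbb E[\mathcal L_x\Psi]\,dx=\mathcal S+\mathcal B$, where the *surface term* is
$$
\mathcal S:=-d\lambda\int\mathbb E[I(x)\nabla_x\Psi]\,dx+\frac{\lambda^2}2\iint\mathbb E[J(x,x+u)\nabla_{x,x+u}\Psi]\,du\,dx.
$$
The *bulk term* $\mathcal B$ is the same expression with $1-I$ and $1-J$. We write it as $\mathcal B=\mathbb E\int b(x)\,dx$. We shall prove
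$$
\mathcal B=-dL^d\,\mathbb E\psi'(N)+o(L^{d-1}Z), \tag{3.7}
$$
$$
\mathcal S=\big((d-1)\gamma+o(1)\big)L^{d-1}Z. \tag{3.8}
$$
Since $\mathcal S+\mathcal B=O(Z)$ by Lemma 3.4, these two relations imply the theorem.

#### The bulk term

We have $\int|b(x)|\,dx\le c\operatorname{vol}(\widehat C)\mathbf 1\{N<\infty\}$. By Lemma 3.2(iii), we may restrict attention to $\mathcal G$, where $V\le c$. We may also discard any event of negligible probability.

By Lemma 3.2(i) and (3.4), $b(x)=0$ unless $x\in U\setminus S$. For such $x$, the cluster of $0$ is finite in all graphs occurring in $b(x)$. Its size lies between $N$ and $N+Y_x$, where
$$
Y_x:=2+\sum_{F\ne C:\;F\cap B(x,2)\neq\varnothing}|F|.
$$
The sum runs over clusters of $G(\eta^0)$, and its number of terms is bounded in terms of $d$.

Call a cluster $F\ne C$ *deep* if $F+B(0,2)\subset U$. All clusters in the sum are deep. For large ones this follows from Lemma 2.1(i), and for the others from $x\notin S$.

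**Step 1: deep clusters.** Let $F_y$ denote the cluster of a point $y$. Add a point $y$ to $\eta$, and condition on its cluster $F$, assumed finite. The remaining points form a Poisson process outside $F+B(0,1)$. Replacing $F$ by an independent Poisson sample in $F+B(0,1)$ therefore produces a copy of $\eta$ that is independent of $F$.

Suppose that $\mathcal G$ holds and $F$ is deep before the replacement. Then the replacement leaves the points of $C$ intact. It also preserves (3.4) for the original sets $U$ and $\Gamma$, since the new points have all their graph neighbours in $U$. So the new cluster of $0$ is finite and contains the old one. In particular, $\Psi$ does not decrease, and $y\in[\widehat C]$ still holds.

The Mecke formula and Lemma 3.2(ii) thus give, for $g\ge0$ with $g(\infty)=0$,
$$
\mathbb E\Big[\Psi\mathbf 1_{\mathcal G}\sum_{y\in\eta:\,F_y\text{ deep}}g(|F_y|)\Big]\le\lambda\,\mathbb Eg(N)\;\mathbb E\big[\Psi\operatorname{vol}[\widehat C]\big]\le cL^dZ\,\mathbb Eg(N). \tag{3.9}
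$$

Fix $c_0>0$, and let $\mathcal D$ be the event that some deep cluster has at least $c_0L^d$ points. If $V\ge v$ before the replacement, the new configuration belongs to $\mathrm{Cut}_0(v,\ell^dM,L)$. The possible positions of $y$ have polynomial volume. By Propositions 2.3 and 2.4, for $v\ge0$,
$$
\mathbb P(\mathcal G,\,\mathcal D,\,V\ge v)\le\exp\big(-(\gamma v^\alpha+\gamma c_0^\alpha-o(1))L^{d-1}\big).
$$
When (3.5) holds and $L$ is large, $N$ and all the $N+Y_x$ are at most $(V+2\varepsilon)L^d$. Splitting the range of $V$ into intervals of length $\varepsilon$ and using (3.2), we obtain
$$
\mathbb E\big[\psi((V+2\varepsilon)L^d);\,\mathcal G\cap\mathcal D\big]\le\exp\big(-(\gamma+\gamma c_0^\alpha-3\sigma\varepsilon-o(1))L^{d-1}\big).
$$
This is negligible for small $\varepsilon$. Hence $\mathcal G\cap\mathcal D$ contributes negligibly to $\mathcal B$, and $\mu(\mathcal G\cap\mathcal D)\to0$.

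**Step 2: linearisation.** Fix $m\ge3$. Let $w_m(x)$ be $\mathcal L_x$ applied to the number of $m$-heavy points, with $\eta$ in place of $\eta^0$. Although this number is infinite, its increments are well defined, bounded by $cm$, and determined by $\eta\cap B(x,m+3)$.

In the rescaled model from the proof of Lemma 3.4, the $m$-heavy points have intensity $e^{-dt}\lambda\theta_m$. Differentiating their expected number in a cube as in that proof, and letting the cube grow, gives
$$
\mathbb Ew_m(x)=-d\lambda\theta_m. \tag{3.10}
$$

Suppose that $x\in U$ has distance more than $1$ from $S$, that $\|x\|>m+3$, and that $Y_x\le m<N$. In each graph occurring in $b(x)$, the points counted by $Y_x$ are $m$-heavy exactly when they are joined to $C$. So the increments of $N$ agree with those of the number of $m$-heavy points. By (3.1),
$$
|b(x)-\psi'(N)w_m(x)|\le c_mL^{-2}\Psi .
$$
For every $x\in U\setminus S$ we also have
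$$
|b(x)|\le cL^{-1}Y_xe^{\sigma Y_x/L}\Psi,
$$
while $|\psi'(N)w_m(x)|\le cmL^{-1}\Psi$ for all $x$.

The points excluded by the two distance conditions occupy a volume of at most $c_mL^{d-1}$. If $N\le m$, then $\operatorname{vol}(U)\le c_m$. If $Y_x>m$, there is a point $y\in\eta\cap B(x,2)$ with $F_y$ deep and $Y_x\le c_1|F_y|$, where $c_1$ depends only on $d$. Consequently, on $\mathcal G\setminus\mathcal D$,
$$
\Big|\int b(x)\,dx-\psi'(N)\int_Uw_m(x)\,dx\Big|\le c_mL^{d-2}\Psi+\frac cL\,\Psi\sum_{y\in\eta:\,F_y\text{ deep}}g(|F_y|),
$$
where $g(k):=ke^{c_1\sigma k/L}\mathbf 1\{m/c_1<k<c_0L^d\}$.

For $k<c_0L^d$ we have $k/L\le c_0^{1/d}k^\alpha$. Choose $c_0$ with $c_1\sigma c_0^{1/d}\le\gamma/2$. Proposition 2.4 then gives $\mathbb Eg(N)\le\epsilon_m$, where $\epsilon_m\to0$ as $m\to\infty$ and does not depend on $L$. By (3.9), the right-hand side above has expectation at most $(c\epsilon_m+o(1))L^{d-1}Z$ on $\mathcal G$.

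Finally, (V), (3.10) and Lemma 3.2(iv) show that $L^{-d}\int_Uw_m(x)\,dx\to-d\theta_m/\theta$ in $\mu$-probability. This quantity is bounded on $\mathcal G$, and $\psi'(N)\le\sigma\Psi/L$. Letting $L\to\infty$ and then $m\to\infty$ proves (3.7).

#### The surface term

Let $\varepsilon>0$ be small, with $1/\varepsilon\in\mathbb N$. In this part, the constants $c$ do not depend on $\varepsilon$.

**Step 3: regular pairs.** Divide space into the *cells* $\varepsilon(z+[0,1)^d)$, $z\in\mathbb Z^d$. A pair of points is *near* if the distance between the centres of its cells differs from $1$ by at most $2\sqrt d\,\varepsilon$. For any other pair and $|r-1|\le\varepsilon$, the cells determine whether its length is at most $r$, and the answer does not depend on $r$.

For a near pair $e$ with cells $A,A'$, let $q_e(r)$ be the probability that independent uniform points of $A$ and $A'$ have distance at most $r$. Then
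$$
q_e'(r)=\varepsilon^{-2d}r^{d-1}\int_A\int_{\mathbb S^{d-1}}\mathbf 1\{x+ru\in A'\}\,du\,dx. \tag{3.11}
$$
The difference of the two points has a density that is bounded by $\varepsilon^{-d}$, has Lipschitz constant at most $c\varepsilon^{-d-1}$, and is supported in a cube of side $2\varepsilon$. Hence
$$
q_e'\le c\varepsilon^{-1},\qquad \operatorname{Lip}(q'_e)\le c\varepsilon^{-2},\qquad (q_e')^2\le c\varepsilon^{-2}\min\{q_e,1-q_e\}. \tag{3.12}
$$
The third bound follows from the second by Taylor's formula, because $0\le q_e\le1$.

A near pair $e$ of the configuration is *regular* if

- it does not contain the origin,
- neither of its points belongs to another near pair,
- $\varepsilon\le q_e(1)\le1-\varepsilon$.

All other near pairs are *irregular*. Regularity depends only on the numbers of points in the surrounding cells. Moving the points of a regular pair within their cells changes no other edge.

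We claim that for $1\le r\le1+2\varepsilon^5$, with $y:=x+ru$ and regularity referring to $\eta^0\cup\{x,y\}$,
$$
\iint\mathbb E\big[J(x,y)\mathbf 1\{xy\text{ irregular}\}\big(\Psi(G^+_{x,y})+\Psi(G^-_{x,y})\big)\big]\,du\,dx\le c(\sqrt\varepsilon L^{d-1}+1)Z. \tag{3.13}
$$
By Lemma 3.3, the range $\|x\|\le4$ contributes at most $cZ$. Elsewhere the origin plays no role in regularity, and the same lemma bounds the integrand by
$$
c\,\mathbb E\big[e^{|\eta\cap A_4|}\mathbf 1\{xy\text{ irregular}\}\big]\;\mathbb E\big[\Psi\mathbf 1\{\text{the block of $x$ is within distance $7$ of }\Gamma\}\big].
$$
We integrate the first expectation over $u$ and over $x$ in one block. A second near pair requires a point of $\eta$ in a set of volume $O(\varepsilon)$, which contributes $O(\varepsilon)$. If instead the condition on $q_e(1)$ fails, then $q_e'(r)\le c\varepsilon^{-1/2}$ by (3.12). There are $O(\varepsilon^{1-2d})$ near pairs of cells per block, so by (3.11) this case contributes $O(\sqrt\varepsilon)$. Summing over the blocks with Lemma 3.2(ii) proves (3.13).

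For a regular pair $e$, put $\chi_e:=q_e'(1)/q_e(1)$ if $e$ is an edge, and $\chi_e:=-q_e'(1)/(1-q_e(1))$ otherwise. Define
$$
W:=-d\big(|\eta\cap S|-\lambda\operatorname{vol}(S)\big)+\sum_{e\text{ regular},\ e\cap S\ne\varnothing}\chi_e .
$$
We compute $\mathbb E[\Psi W]$ by the Mecke formula and Lemma 3.2(i). The first part of $W$ gives exactly the first term of $\mathcal S$.

For the second part, let $x,y$ vary in two fixed cells, and suppose that the pair $e=xy$ is regular. Then $J(x,y)$ and $\Psi(G^\pm_{x,y})$ are constant. The integral of $\chi_e\Psi(G(\eta^0\cup\{x,y\}))$ over the two cells is therefore $\varepsilon^{2d}q_e'(1)\nabla_{x,y}\Psi$. By (3.11), we obtain exactly the contribution of the regular pairs to the second term of $\mathcal S$. Thus (3.13) yields
$$
|\mathcal S/Z-\langle W\rangle|\le c(\sqrt\varepsilon L^{d-1}+1). \tag{3.14}
$$

**Step 4: a change of measure on $S$.** Let $\delta\in\{-\varepsilon^5,\varepsilon^5\}$, and put
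$$
r:=e^\delta,\qquad \lambda':=\frac{\lambda e^{-d\delta}}{1-\delta^2}.
$$
The *record* of a configuration consists of the numbers of points in all cells, the positions of the points not belonging to a regular pair, and one bit for each regular pair. Under $\mathbb P$, the bit says whether the pair has length at most $1$. Under a second measure $\mathbb Q$, the process $\eta$ has intensity $\lambda'$, and the bit says whether the length is at most $r$. Under either measure, given the numbers of points, the recorded positions and the bits are independent.

The record determines a graph $\widetilde G$, together with the block of each vertex. Regular pairs are joined according to their bits, and all other pairs are joined if their length is at most $1$. Goodness of sites depends only on this information. So the record defines $\Gamma$ and, through (3.4), also $U$, $V$ and $\mathcal G$. Under $\mathbb P$ these are the objects introduced above.

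A *defect* is an irregular pair of points of $\eta$ with length in $(1,r]$, both lying in blocks within distance $1$ of $\Gamma$. Let $X$ be the number of defects, which is zero if $\delta<0$. By the Mecke formula and (3.13),
$$
\langle X\rangle\le c|\delta|(\sqrt\varepsilon L^{d-1}+1). \tag{3.15}
$$

Fix $\beta\in(0,1)$ and let $\mathcal E:=\mathcal G\cap\{V\ge1-\beta\}$. Put
$$
\Lambda:=\Big(\frac{\lambda'}\lambda\Big)^{|\eta\cap S|}e^{-(\lambda'-\lambda)\operatorname{vol}(S)}\prod_{e\text{ an edge}}\frac{q_e(r)}{q_e(1)}\prod_{e\text{ not an edge}}\frac{1-q_e(r)}{1-q_e(1)},
$$
where the products run over the regular pairs meeting $S$.

For a deterministic set $A$ of sites, the variable $\delta^{2X}\mathbf 1\{\mathcal E,\Gamma=A\}$ depends only on the record in the blocks within distance $4$ of $A$. On $\{\Gamma=A\}$, $\Lambda$ agrees with the density of the law that uses intensity $\lambda'$ only in the blocks within distance $6$ of $A$, and radius $r$ only for the regular pairs meeting them. This law agrees with $\mathbb Q$ on the relevant part of the record. Summing over $A$ gives
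$$
\mathbb E[\Lambda\delta^{2X};\mathcal E]=\mathbb E_{\mathbb Q}[\delta^{2X};\mathcal E]. \tag{3.16}
$$

We first bound the right-hand side from above. Under $\mathbb Q$, delete each point of $\eta$ independently with probability $\delta^2$. This leaves a Poisson process of intensity $\lambda r^{-d}$. With conditional probability at least $\delta^{2X}$, every defect loses a point. In that case, every remaining pair of length at most $r$ in the blocks within distance $1$ of $\Gamma$ is an edge of $\widetilde G$. So no path with steps of length at most $r$ joins $U$ to the other holes.

Scaling by $1/r$ turns the thinned process into a copy of $\eta$ and the radius into $1$. Cover the closure of the scaled set $\Gamma$ by unit lattice cubes. For large $L$, the event $\mathrm{Cut}_0(v,c,L)$ then occurs for any fixed $v<(1-\beta)r^{-d}$. By Proposition 2.3,
$$
\log\mathbb E_{\mathbb Q}[\delta^{2X};\mathcal E]\le-\big(\gamma(1-\beta)^\alpha e^{-(d-1)\delta}-o(1)\big)L^{d-1}. \tag{3.17}
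$$

For the left-hand side, $\Psi\le1$ and Jensen's inequality give
$$
\log\mathbb E[\Lambda\delta^{2X};\mathcal E]\ge\log Z+\log\mu(\mathcal E)+\big\langle\log\Lambda+X\log\delta^2\,\big|\,\mathcal E\big\rangle. \tag{3.18}
$$
By (3.12) and regularity, the logarithm of the factor belonging to $e$ is $\delta\chi_e+O(\delta^2\varepsilon^{-4})$. At most $|\eta\cap S|$ regular pairs meet $S$, and $\delta^2\varepsilon^{-4}=|\delta|\varepsilon$. Therefore
$$
|\log\Lambda-\delta W|\le c|\delta|\varepsilon\big(|\eta\cap S|+\operatorname{vol}(S)\big).
$$
By Lemma 3.2, $\mu(\mathcal E^c)$ is exponentially small and $\langle W^2\rangle$ grows at most polynomially. Hence $\langle W\mid\mathcal E\rangle=\langle W\rangle+o(1)$.

Combine (3.16)–(3.18) with (3.3), (3.6) and (3.15). Letting $L\to\infty$ and then $\beta\downarrow0$, we arrive at
$$
\limsup_{L\to\infty}\frac{\delta\langle W\rangle}{L^{d-1}}\le\gamma\big(1-e^{-(d-1)\delta}\big)+c|\delta|\sqrt\varepsilon\log\frac1\varepsilon\le(d-1)\gamma\delta+c|\delta|\sqrt\varepsilon\log\frac1\varepsilon .
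$$
This holds for both signs of $\delta$, and $W$ does not depend on the sign. It follows that
$$
\limsup_{L\to\infty}\big|L^{1-d}\langle W\rangle-(d-1)\gamma\big|\le c\sqrt\varepsilon\log(1/\varepsilon).
$$
Since $\mathcal S$ does not depend on $\varepsilon$, (3.14) and $\varepsilon\downarrow0$ give (3.8). This completes the proof of Theorem 3.1. ∎

## 4 Proofs of Theorem 1.1 and Theorem 1.2

### 4.1 The ratio limit

*Proof of Theorem 1.1.* By Proposition 2.4, only (1.1) remains. Put $L:=n^{1/d}$ and
$$
\Phi_n(x):=\mathbb E\Big[\varphi\Big(\frac{\sigma(N-n-xL)}L\Big);\,N<\infty\Big].
$$
Theorem 3.1 applies with $n+x_nL$ in place of $n$ for every bounded sequence $(x_n)$. Hence $\Phi_n'/\Phi_n\to-\alpha\gamma$ locally uniformly, and so $\Phi_n(x)/\Phi_n(0)\to e^{-\alpha\gamma x}$ locally uniformly.

In the sense of distributions, $\varphi-2\varphi'+\varphi''=\mathbf 1_{[0,\infty)}$. Therefore, again in the sense of distributions,
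$$
\frac{p(n+xL)}{\Phi_n(0)}=\Big(1+\frac1\sigma\frac{d}{dx}\Big)^2\frac{\Phi_n(x)}{\Phi_n(0)}\longrightarrow\Big(1-\frac{\alpha\gamma}\sigma\Big)^2e^{-\alpha\gamma x}.
$$
The functions on the left are monotone and the limit is continuous, so the convergence holds at every $x$. The limit is positive because $\sigma>\alpha\gamma$. Dividing by the value at $x=0$ gives (1.1). ∎

### 4.2 Poisson approximation

*Proof of Theorem 1.2.* Theorem 1.1 gives $\gamma a_s^\alpha\sim d\log s$, and hence $b_s\sim a_s^{1/d}/(\alpha\gamma)$. It also gives $p(n-1)/p(n)\to1$, so $\lambda s^dp(a_s)/a_s\to1$.

By the Mecke formula and stationarity, the points $x_F$ of the finite clusters of $G(\eta)$ with $|F|\ge n$ have intensity
$$
\nu(n):=\lambda\,\mathbb E[N^{-1};\,n\le N<\infty]\sim\lambda p(n)/n.
$$
The asymptotic relation holds because $p((1+\varepsilon)n)/p(n)\to0$ for every $\varepsilon>0$. By (1.1),
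$$
s^d\nu(a_s+yb_s)\to e^{-y},\qquad y\in\mathbb R. \tag{4.1}
$$
Fix $y_0\in\mathbb R$, and call a cluster *relevant* if it has at least $a_s+y_0b_s$ points.

**Boundary effects.** By (PP), with probability tending to one, $G(\eta\cap[0,s]^d)$ has one component with at least $s-2$ points, and all others have diameter at most $\log^2s$.

Let $F$ be a relevant component of the second kind, and suppose that exactly $j\ge1$ coordinates of $x_F$ lie within $2\log^2s$ of $\{0,s\}$. The corresponding $j$ faces of the cube define a domain congruent to $\Omega_j$, and $F$ is a finite cluster in that domain. It meets one of $O(s^{d-j})$ balls of radius $c\log^2s$ centred on the intersection of these faces. By Proposition 2.4(i) with $L^d=a_s+y_0b_s$, such a component exists with probability at most
$$
s^{\,d-j-d2^{-j/d}+o(1)}.
$$
This tends to zero, since $2^{-t}>1-t$ for $t>0$.

Let $\mathcal F_s$ be the family of relevant clusters $F$ of $G(\eta)$ with diameter at most $\log^2s$ and $x_F\in(2\log^2s,\,s-2\log^2s)^d$. We have shown that, with probability tending to one, $\mathcal F_s$ consists exactly of the relevant components in the cube other than the one of diameter at least $s-2$. That component is the largest one with probability tending to one, because $s^d\nu(s-2)\to0$.

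**Counting the remaining clusters.** Let $A\subset[0,1]^d\times[y_0,\infty)$ be a finite union of rectangles, possibly unbounded above. For $z\in\mathbb Z^d$, let $X_z$ indicate that some $F\in\mathcal F_s$ with $x_F\in z+[0,1)^d$ satisfies $(x_F/s,(|F|-a_s)/b_s)\in A$. Each $X_z$ is independent of the family of all $X_{z'}$ with $\|z-z'\|_\infty>3\log^2s$.

By the Chen–Stein bound of Arratia, Goldstein and Gordon [2, Theorem 1], the total variation distance between $\sum_zX_z$ and a Poisson variable with the same mean is at most
$$
2\sum_{\|z-z'\|_\infty\le3\log^2s}\big(\mathbb EX_z\,\mathbb EX_{z'}+\mathbf 1\{z\ne z'\}\,\mathbb E[X_zX_{z'}]\big). \tag{4.2}
$$
By (4.1), $\mathbb EX_z=O(s^{-d})$. By Proposition 2.4(i) with $j=0$ and $L^d=2(a_s+y_0b_s)$, two distinct relevant finite clusters meet a given ball of radius $c\log^2s$ with probability at most $s^{-2^\alpha d+o(1)}$. Since $2^\alpha>1$, expression (4.2) tends to zero.

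Only boundedly many clusters meet a unit cube. So the same estimate shows that the number of $F\in\mathcal F_s$ whose rescaled location and size lie in $A$ differs from $\sum_zX_z$ by $o(1)$ in mean. The restrictions on diameter and position in the definition of $\mathcal F_s$ also change this mean by $o(1)$, by (2.3) and (4.1). Thus $\sum_z\mathbb EX_z\to\int_Ae^{-y}\,dx\,dy$, and $\xi_s(A)$ converges to a Poisson variable with this mean.

Convergence of the counts in all finite unions of rectangles implies convergence to a simple point process [10, Theorem 4.15]. This proves the Poisson limit. Taking $A=[0,1]^d\times(y,\infty)$ gives the limit law of $N_2(s)$. ∎
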